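\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\begin{document}

\title{Bases for almost everywhere convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence in a function space is a uo-basis if every element of the space has
exactly one almost everywhere convergent expansion in that sequence. We prove
that $L_{p}[0,1]$ has a uo-basis if and only if $p>1$, and that $L_{1}$ is the
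only rearrangement invariant Banach function space on $[0,1]$ without one.
For $1<p<\infty$ the uo-basis can be chosen to be a Schauder basis as well.
\end{abstract}

\section{Introduction}

Every mode of convergence has its own notion of basis, namely a sequence in
which each vector has exactly one convergent expansion. Norm convergence gives
Schauder bases. Order convergence, which in $L_{p}=L_{p}[0,1]$ is dominated
almost everywhere convergence, gives the order bases studied by Gumenchuk,
Karlova and Popov \cite{GKP} and by Taylor and Troitsky \cite{TT}. The Haar
system is an order basis of $L_{p}$ for $1<p<\infty$. Answering a question from
\cite{GKP}, Avil\'{e}s, Rosendal, Taylor and Tradacete \cite{ARTT} showed that
$L_{1}$ has no order basis (see also \cite{ARTT2}). If domination is dropped we
obtain unbounded order convergence, here plain almost everywhere convergence,
and the corresponding bases are called \textit{uo-bases}. Which spaces $L_{p}$
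have one?

The results on order bases do not decide this. Haar expansions converge almost
everywhere even in $L_{1}$, but they are never unique: the functions
$2^{k}\one_{[0,2^{-k}]}$ are the partial sums of a Haar series and tend to zero
almost everywhere. By Menshov's theorem the trigonometric system has such
\textit{null series} too. For their occurrence in general systems we refer to
Talalyan \cite{Tal} and to the survey \cite{TO}. On the other hand, in solving a
problem of Ul'yanov, Kashin \cite{Kashin} constructed a complete orthonormal
system whose series converge almost everywhere precisely when their
coefficients are square summable. It is a uo-basis of $L_{2}$. Kazarian's
uniformly bounded system of this kind \cite{Kaz} is a uo-basis of $L_{p}$ for
every $p\geq2$. These systems represent no function outside $L_{2}$, and to our
knowledge the question has remained open in the whole range $1\leq p<2$.

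Our main result (Theorem \ref{Main}) settles it for all rearrangement invariant
Banach function spaces on $[0,1]$: each of them has a uo-basis, except $L_{1}$.
Both halves hold in a stronger form. Any sequence of measurable functions that
represents all integrable functions has a null series (Theorem \ref{Neg}). Any
uniformly integrable set is represented by a sequence of bounded functions
that has none (Theorem \ref{Pos}).

Section 2 concerns null series. There we prove Theorem \ref{Neg}, by averaging
over the branches of a tree, and we construct a test that detects every null
series in the Haar system. In Section 3 this test is built into a system of
functions, which yields the main theorem. We then apply the results to Banach
lattices, showing for instance that every separable reflexive one has a
uo-basis. The final subsection produces uo-bases of $L_{p}$, $1<p<\infty$, that
are also Schauder bases.

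\section{Null series.}

Scalars are real. Let $\mu$ be a probability measure, and give
$L_{0}=L_{0}(\mu)$ the F-norm $\Vert f\Vert_{0}=\int|f|\wedge1\,d\mu$. We often
use the fact that $\sum\Vert g_{k}\Vert_{0}<\infty$ implies
$\sum|g_{k}|<\infty$ a.e. A \textit{Banach function space} is an order ideal of
$L_{0}$ with a complete lattice norm. Its inclusion in $L_{0}$ is continuous. A
sequence $(f_{n})$ in $L_{0}$ \textit{represents} a set $X\subset L_{0}$ if every
$x\in X$ is the a.e. sum of some series $\sum a_{n}f_{n}$. A \textit{null series}
is a series $\sum a_{n}f_{n}$ that converges to zero a.e. and has a nonzero
coefficient.

Fix a sequence $(f_{n})$ of nonzero elements of $L_{0}$. Let $Y$ be the space of
scalar sequences $a$ for which $S_{m}a=\sum_{n\leq m}a(n)f_{n}$ converges a.e.
For $a\in Y$ put
\[
Sa=\lim_{m}S_{m}a,\qquad Ma=\sup_{m}|S_{m}a|,\qquad\rho(a)=\Vert Ma\Vert_{0}.
\]
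We write $P_{m}a$ for the sequence obtained from $a$ by replacing all
coordinates after the $m$-th by zero. The first lemma is an adaptation of
Banach's argument for Schauder bases.

\begin{lemma}
\label{LY}The space $(Y,\rho)$ is an F-space. The coordinate functionals and the
map $S:Y\longrightarrow L_{0}$ are continuous, and $P_{m}a\longrightarrow a$ for
every $a\in Y$.
\end{lemma}

\begin{proof}
Since $Ma<\infty$ a.e., $\rho$ is an F-norm. The continuity statements follow
from $|a(n)f_{n}|\leq2Ma$ and $|Sa|\leq Ma$. Also
$M(a-P_{m}a)=\sup_{k>m}|S_{k}a-S_{m}a|\longrightarrow0$ a.e. To prove
completeness, let $\sum\rho(a_{k})<\infty$. Then $\sum Ma_{k}<\infty$ a.e., so
$a=\sum a_{k}$ exists coordinatewise, and at almost every point the series
$S_{m}a=\sum_{k}S_{m}a_{k}$ converges uniformly in $m$. Hence $a\in Y$ and
$M(a-\sum_{k\leq l}a_{k})\leq\sum_{k>l}Ma_{k}\longrightarrow0$ a.e.
\end{proof}

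We regard $\mathbb{N}=\{1,2,\dots\}$ as a binary tree with root $1$. The children
of $j$ are $2j$ and $2j+1$, and the parent of $j\geq2$ is denoted by
$j^{\prime}$. Branches are infinite and start at the root. They form a Cantor
set, on which we fix a compatible metric.

\begin{lemma}
\label{Tree}Let $u_{j}\geq0$, $j\in\mathbb{N}$, be elements of $L_{0}$ such that,
for every branch $\beta$, the function $Z_{\beta}=\sup_{j\in\beta}u_{j}$ is
finite a.e. Then there are numbers $\lambda_{j}\in\lbrack0,1]$ such that
\[
\lambda_{1}=1,\qquad\lambda_{j}=\lambda_{2j}+\lambda_{2j+1}\text{ for all }j,
\qquad\lambda_{j}u_{j}\longrightarrow0\text{ a.e.}
\]
\end{lemma}

\begin{proof}
All the $Z_{\beta}$ are measurable for the countably generated $\sigma$-algebra
of the $u_{j}$. The pairs $(\beta,Z_{\beta})$ therefore form an uncountable
separable metric space, which has a nonempty subset $G$ without isolated points.
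Let $\pi:\mathbb{N}\longrightarrow\mathbb{N}$ take each value infinitely often
and satisfy $\pi(k)\leq k$. Choose points $(\beta_{k},Z_{\beta_{k}})\in G$
recursively so that
\[
0<\operatorname{dist}(\beta_{k+1},\beta_{\pi(k)})<2^{-k},\qquad
\Vert Z_{\beta_{k+1}}-Z_{\beta_{\pi(k)}}\Vert_{0}<2^{-k}.
\]
The function $Z=Z_{\beta_{1}}+\sum_{k}|Z_{\beta_{k+1}}-Z_{\beta_{\pi(k)}}|$ is
finite a.e. and dominates every $Z_{\beta_{k}}$. Thus $u_{j}\leq Z$ for all $j$
in the subtree $\mathcal{T}=\bigcup_{k}\beta_{k}$.

Put $\lambda_{1}=1$, let each node of $\mathcal{T}$ divide its weight equally
among its children in $\mathcal{T}$, and put $\lambda_{j}=0$ outside
$\mathcal{T}$. Every node of $\mathcal{T}$ lies on two distinct branches
$\beta_{k}$. So any branch contained in $\mathcal{T}$ passes through infinitely
many nodes with both children in $\mathcal{T}$, and the weights tend to zero
along it. By K\"{o}nig's lemma the tree $\{j:\lambda_{j}\geq\varepsilon\}$ is
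finite for each $\varepsilon>0$. Hence
$\lambda_{j}u_{j}\leq\lambda_{j}Z\longrightarrow0$ a.e.
\end{proof}

\begin{definition}
A subset $D$ of a Banach function space is \emph{dispersive} if it is norm
bounded and, for every $\varepsilon>0$, is contained in the weak closure of
$\{y\in D:\Vert y\Vert_{0}<\varepsilon\}$.
\end{definition}

\begin{example}
\label{D0}\upshape In $L_{1}[0,1]$ let $D_{0}$ consist of the functions
$\one_{A}/|A|$, where $A$ is a nonempty finite union of dyadic intervals. Given
$A$ and $m$, let $A_{n}$ be the set of points of $A$ whose binary digits in
places $n+1,\dots,n+m$ vanish. For large $n$ we have $|A_{n}|=2^{-m}|A|$. The
functions $\one_{A_{n}}/|A_{n}|$ are then uniformly bounded, and their integral
over any given dyadic interval is eventually that of $\one_{A}/|A|$. So they
converge weakly to $\one_{A}/|A|$, and $D_{0}$ is dispersive.
\end{example}

\begin{proposition}
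\label{Key}Let $D$ be a dispersive subset of a Banach function space $X$, and let
$T:X\longrightarrow Y$ be a continuous linear map with $STx=x$ for all $x$. Then
for every $x\in D$ and $N\in\mathbb{N}$ there is $a\in Y$ with $Sa=0$ and
$P_{N}a=P_{N}Tx$.
\end{proposition}

\begin{proof}
The space $P_{N}(\ker S)$ is finite dimensional, hence closed. It suffices to
find, for a given $\delta>0$, some $a\in\ker S$ whose first $N$ coordinates are
within $\delta$ of those of $Tx$.

\textit{Step 1.} We run a gliding hump argument along the tree. Put $x_{1}=x$ and
$m_{1}=N$. For $j=2,3,\dots$ we choose $x_{j}\in D$ and $m_{j}>m_{j-1}$, and set
\[
v_{j}=T(x_{j}-x_{j^{\prime}}),\qquad b_{j}=(P_{m_{j}}-P_{m_{j-1}})v_{j},\qquad
e_{j}=v_{j}-b_{j},
\]
in such a way that
\[
\Vert x_{j}\Vert_{0}<2^{-j},\qquad\rho(e_{j})<2^{-j},\qquad
\max_{n\leq N}|e_{j}(n)|<\delta2^{-j}.
\]
This is possible because the first $m_{j-1}$ coordinates of $T$ are continuous
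linear functionals on $X$. As $D$ is dispersive, we can make these coordinates
of $v_{j}$ arbitrarily small while keeping $\Vert x_{j}\Vert_{0}<2^{-j}$. By
Lemma \ref{LY} we can then make $\rho(v_{j}-P_{m_{j}}v_{j})$ arbitrarily small.
Note that $R=\sum_{j\geq2}Me_{j}$ and $\sum_{j}|x_{j}|$ are finite a.e.

\textit{Step 2.} Let $1=j_{0}<j_{1}<\cdots$ be a branch. The sequences
$b_{j_{i}}$ have successive supports, and
$\sum_{i=1}^{k}b_{j_{i}}=Tx_{j_{k}}-Tx-\sum_{i=1}^{k}e_{j_{i}}$. Therefore
\[
\max_{1\leq i\leq k}Mb_{j_{i}}\leq2M\Big(\sum_{i=1}^{k}b_{j_{i}}\Big)
\leq2\left(  MTx_{j_{k}}+MTx+R\right)  .
\]
The set $T(D)$ is bounded in $Y$, which means that
$\sup_{y\in D}\mu(MTy>t)\longrightarrow0$ as $t\longrightarrow\infty$. So the
left side is bounded in measure. As it increases with $k$, its supremum is
finite a.e. Lemma \ref{Tree}, applied to $u_{1}=0$ and $u_{j}=Mb_{j}$, provides
weights $\lambda_{j}$ with $\lambda_{j}Mb_{j}\longrightarrow0$ a.e.

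\textit{Step 3.} The series $e=\sum_{j\geq2}\lambda_{j}e_{j}$ converges in $Y$,
and $Se=\sum\lambda_{j}Se_{j}$ with absolute convergence a.e. Define
$b=\sum_{j\geq2}\lambda_{j}b_{j}$ coordinatewise. Since
$Sb_{j}=x_{j}-x_{j^{\prime}}-Se_{j}$, we have
\[
x+S_{m_{J}}b+\sum_{j=2}^{J}\lambda_{j}Se_{j}
=x_{1}+\sum_{j=2}^{J}\lambda_{j}(x_{j}-x_{j^{\prime}}).
\]
On the right, the coefficient of $x_{i}$, $i\leq J$, is $\lambda_{i}$ minus the
weights of those children of $i$ that do not exceed $J$. It lies in $[0,1]$ and
vanishes if $2i+1\leq J$. So the right side has modulus at most
$\sum_{i\geq J/2}|x_{i}|$, and $S_{m_{J}}b\longrightarrow-x-Se$ a.e. For
$m_{J-1}<m\leq m_{J}$ we have
\[
|S_{m}b-S_{m_{J-1}}b|\leq\lambda_{J}Mb_{J}\longrightarrow0\quad\text{a.e.}
\]
Thus $b\in Y$ and $Sb=-x-Se$. The sequence $a=Tx+e+b$ belongs to $\ker S$, and
$P_{N}(a-Tx)=P_{N}e$ has coordinates of modulus less than $\delta$.
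\end{proof}

We come to the principal theorem of the section. The functions $f_{n}$ in it are
not required to belong to $X$.

\begin{theorem}
\label{Neg}Let $X$ be $L_{1}[0,1]$ or, more generally, a Banach function space
with a closed sublattice that is lattice isomorphic to $L_{1}[0,1]$. Then every
sequence $(f_{n})$ in $L_{0}$ that represents $X$ has a null series.
\end{theorem}

\begin{proof}
Let $\iota:L_{1}[0,1]\longrightarrow X$ be a lattice embedding. It is continuous
and preserves disjointness, so $A\longmapsto\mu(\iota\one_{A}\neq0)$ is a finite
measure, absolutely continuous with respect to Lebesgue measure. Hence
$\Vert\iota\one_{A}/|A|\Vert_{0}\longrightarrow0$ as $|A|\longrightarrow0$, and
Example \ref{D0} shows that $D=\iota(D_{0})$ is dispersive.

Suppose that there is no null series. Then all $f_{n}$ are nonzero and $S$ is
injective, so there is a unique linear map $T:X\longrightarrow Y$ with $STx=x$.
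Its graph is $\{(x,a):Sa=x\}$, which is closed. Thus $T$ is continuous. Take
$x\in D$. As $x\neq0$, we have $P_{N}Tx\neq0$ for some $N$. Proposition
\ref{Key} now gives a null series, a contradiction.
\end{proof}

For biorthogonal systems one can even prescribe the beginning of the series.

\begin{corollary}
\label{Bi}Let $f_{n}\in L_{1}[0,1]$ and $g_{n}\in L_{\infty}[0,1]$ be
biorthogonal, and suppose that $\sum(\int fg_{n})f_{n}=f$ a.e. for every
$f\in L_{1}$. Then every nonzero finite sequence of scalars is the initial
segment of the coefficients of a null series.
\end{corollary}

\begin{proof}
The map $Tf=(\int fg_{n})_{n}$ from $L_{1}$ to $Y$ has closed graph. The span of
$D_{0}$ is dense in $L_{1}$, so $P_{N}T(D_{0})$ spans $P_{N}T(L_{1})$, which is
$\mathbb{R}^{N}$ by biorthogonality. By Proposition \ref{Key},
$P_{N}(\ker S)=\mathbb{R}^{N}$.
\end{proof}

We turn to the detection of null series in the Haar system $(h_{n})_{n\geq0}$ on
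$[0,1]$. We use the usual order and the normalization $h_{0}=1$,
$|h_{n}|=\one_{I_{n}}$. The coefficients of $f\in L_{1}$ are
$c_{n}(f)=|I_{n}|^{-1}\int fh_{n}$. For any scalar sequence $c=(c_{n})_{n\geq0}$
and $t>0$ put
\[
Q(c)=\sum_{n\geq1}c_{n}^{2}\one_{I_{n}},\qquad
\Phi_{t}(c)=\int_{0}^{1}\min\left(  t,Q(c)/t\right)  ,
\]
where $Q(c)$ may take the value $\infty$. Burkholder's inequality
\cite[Theorem 3.1]{Bur} gives $|\{Q(c(f))>s^{2}\}|\leq3\Vert f\Vert_{1}/s$. Part
(ii) of the next lemma is a dyadic variant of a known criterion for uniform
integrability of martingales; compare Az\'{e}ma, Gundy and Yor \cite{AGY}.

\begin{lemma}
\label{Haar}
\begin{enumerate}
\item[(i)] If $f\in L_{1}$, then $\Phi_{t}(c(f))\leq12\int\min(|f|,f^{2}/t)$.

\item[(ii)] If $\sum c_{n}h_{n}=0$ a.e. and
$\liminf_{t\rightarrow\infty}\Phi_{t}(c)=0$, then $c=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $f=g+w$ with $g=f\one_{\{|f|\leq t\}}$. From
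$Q(c(f))\leq2Q(c(g))+2Q(c(w))$ we get
\[
\Phi_{t}(c(f))\leq\frac{2}{t}\Vert g\Vert_{2}^{2}
+\frac{2}{t}\int_{0}^{t}2s\,|\{Q(c(w))>s^{2}\}|\,ds
\leq\frac{2}{t}\Vert g\Vert_{2}^{2}+12\Vert w\Vert_{1}.
\]

(ii) The function $Q_{n}=\sum_{k=1}^{n}c_{k}^{2}\one_{I_{k}}$ is constant on
$I_{n}$. Let $c_{0}^{t}=c_{0}$. For $n\geq1$ let $c_{n}^{t}=c_{n}$ if
$Q_{n}\leq t^{2}$ on $I_{n}$, and $c_{n}^{t}=0$ otherwise. Then
$Q(c^{t})\leq\min(t^{2},Q(c))$. So $\sum c_{n}^{t}h_{n}$ converges in $L_{2}$ and
a.e. to a function $G_{t}$ with
$\Vert G_{t}\Vert_{2}^{2}\leq c_{0}^{2}+t\Phi_{t}(c)$. On
$\{Q(c)\leq t^{2}\}$ the two series coincide, so $G_{t}=0$ there. The complement
of this set has measure at most $\Phi_{t}(c)/t$, and therefore
\[
\Vert G_{t}\Vert_{1}^{2}\leq\left(  c_{0}^{2}+t\Phi_{t}(c)\right)  \Phi_{t}(c)/t.
\]
Thus $\liminf_{t}\Vert G_{t}\Vert_{1}=0$. For fixed $n$ and large $t$ we have
$c_{n}=c_{n}(G_{t})$, whence $c_{n}=0$.
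\end{proof}

Independent variables with tails of order $t^{-2}$ turn square summability into
a.e. convergence to zero, a device that occurs in Kazarian's construction
\cite{Kaz}. We combine it with random sampling of the square function.

\begin{lemma}
\label{Test}Let $K\subset L_{1}[0,1]$ be uniformly integrable. There are bounded
measurable functions $\xi_{n}$, $n\geq1$, on $[0,1]$ with the following
properties.

\begin{enumerate}
\item[(i)] $c_{n}(f)\xi_{n}\longrightarrow0$ a.e. for every
$f\in\operatorname{span}(K\cup L_{\infty})$.

\item[(ii)] If $\sum_{n\geq0}c_{n}h_{n}=0$ a.e. and
$c_{n}\xi_{n}\longrightarrow0$ a.e., then $c=0$.

\item[(iii)] If $1<p<2$ and $\sum\Vert d_{n}h_{n}\Vert_{p}^{p}<\infty$, then
$\sum d_{n}\xi_{n}$ converges a.e. and in $L_{p}$, and
$\Vert\sum d_{n}\xi_{n}\Vert_{p}^{p}\leq C_{p}\sum\Vert d_{n}h_{n}\Vert_{p}^{p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
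We have $\int\min(|f|,f^{2}/t)\leq s^{2}/t+\int_{\{|f|>s\}}|f|$ for all $s>0$. By
Lemma \ref{Haar}(i) there are integers $t_{k}\geq2^{k}$ such that
$\Phi_{t_{k}}(c(f))\leq2^{-k}$ for all $f\in K$. The same lemma shows that
$\sum_{k}\Phi_{t_{k}}(c(f))<\infty$ for $f\in L_{\infty}$.

On the probability space $[0,1]$ take independent random variables $U_{k,i}$
($k\geq1$, $1\leq i\leq t_{k}$), $V_{n}$ and $\varepsilon_{n}$ ($n\geq1$). The
$U_{k,i}$ and $V_{n}$ are uniformly distributed on $[0,1]$, and the
$\varepsilon_{n}$ are symmetric signs. Put
\[
W_{n}=\sum_{k,i}t_{k}^{-2}\one_{I_{n}}(U_{k,i}),\qquad
\xi_{n}=\varepsilon_{n}\left(  W_{n}/V_{n}\right)  ^{1/2}\one_{\{V_{n}>2^{-n}\}}.
\]
Since $W_{n}\leq\sum t_{k}^{-1}\leq1$, each $\xi_{n}$ is bounded. We claim that
for every scalar sequence $c$,
\begin{equation}
c_{n}\xi_{n}\longrightarrow0\text{ a.e.}\iff
\sum_{n}c_{n}^{2}W_{n}<\infty\text{ a.e.}\iff
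\sum_{k}\Phi_{t_{k}}(c)<\infty.\label{Eq}
\end{equation}
Almost surely $V_{n}>2^{-n}$ for all large $n$. Given all the $U_{k,i}$, the
events $\{c_{n}^{2}W_{n}>\delta V_{n}\}$ are independent and have probabilities
$\min(1,c_{n}^{2}W_{n}/\delta)$. The two Borel--Cantelli lemmas give the first
equivalence. For the second, observe that
\[
\sum_{n}c_{n}^{2}W_{n}=\sum_{k,i}X_{k,i},\qquad\text{where }
X_{k,i}=t_{k}^{-2}Q(c)(U_{k,i}).
\]
Either of the two conditions forces $Q(c)<\infty$ a.e. The $X_{k,i}$ are then
finite, nonnegative and independent, so their sum is finite a.e. if and only if
$\sum_{k,i}\E\min(1,X_{k,i})<\infty$. This last sum equals
$\sum_{k}\Phi_{t_{k}}(c)$, and (\ref{Eq}) is proved.

Now (i) follows from the choice of $t_{k}$ and linearity, and (ii) follows from
Lemma \ref{Haar}(ii). For $1<p<2$, subadditivity of $s\longmapsto s^{p/2}$ gives
\[
\E|\xi_{n}|^{p}\leq\E V_{n}^{-p/2}\sum_{k}t_{k}^{1-p}|I_{n}|
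\leq C_{p}\Vert h_{n}\Vert_{p}^{p}.
\]
Under the hypothesis of (iii) it follows that
$\E(\sum d_{n}^{2}\xi_{n}^{2})^{p/2}\leq C_{p}\sum\Vert d_{n}h_{n}\Vert_{p}^{p}$.
Given the $U_{k,i}$ and the $V_{n}$, the series $\sum d_{n}\xi_{n}$ is thus a
Rademacher series with square summable coefficients. This yields a.e.
convergence and the norm estimate. Applied to the tails, the estimate yields
convergence in $L_{p}$.
\end{proof}

\section{Existence of uo-bases.}

A sequence $(x_{n})$ in a vector lattice $X$ \textit{uo-converges} to $x$ if
$|x_{n}-x|\wedge u$ converges in order to zero for each $u\in X_{+}$. A sequence
$(f_{n})$ in $X$ is a \textit{uo-basis} if for every $x\in X$ there are unique
scalars $a_{n}$ such that the partial sums of $\sum a_{n}f_{n}$ uo-converge to
$x$. In an order ideal of $L_{0}$, uo-convergence of sequences is a.e.
convergence \cite[Section 3]{GTX}. A uo-basis of such an ideal is therefore a
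sequence of its elements that represents it and has no null series.

\subsection{The main result}

The closest earlier result is due to Kashin \cite{Kashin}, and to Kazarian
\cite{Kaz} in the uniformly bounded form given here. We quote it only for
comparison.

\begin{proposition}
There is a uniformly bounded complete orthonormal system $(\varphi_{n})$ on
$[0,1]$ such that $\sum a_{n}\varphi_{n}$ converges a.e. if and only if
$\sum a_{n}^{2}<\infty$. In particular, $(\varphi_{n})$ represents $L_{2}$ and
has no null series.
\end{proposition}

By Theorem \ref{Neg}, no system has the last two properties with $L_{1}$ in place
of $L_{2}$. We show that, if orthogonality is not required, $L_{2}$ can be
replaced by any uniformly integrable set.

\begin{theorem}
\label{Pos}For every uniformly integrable set $K\subset L_{1}[0,1]$ there is a
sequence of bounded functions that represents $\operatorname{span}K$ and has no
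null series.
\end{theorem}

\begin{proof}
Let $E_{k}=(2^{-k},2^{1-k}]$ for $k\geq1$, and let $\sigma$ be a bijection from
$\mathbb{N}^{2}$ onto the odd positive integers. We move functions between
intervals by increasing affine changes of variable, and extend them by zero. For
$n\geq1$ let $h_{k,n}$ be the copy of $h_{n}$ on $E_{k}$. The restrictions to
$E_{k}$ of the members of $K$, moved to $[0,1]$, form a uniformly integrable set.
Apply Lemma \ref{Test} to this set, and let $\xi_{k,n}$ be the copies of the
resulting functions on $E_{2k}$. Choose $\ell_{k,n}>0$ so large that
\begin{equation}
\sum_{k,n}\frac{\Vert\xi_{k,n}\Vert_{\infty}}{\ell_{k,n}|E_{\sigma(k,n)}|}
<\infty,\label{Large}
\end{equation}
and put
\[
w_{k,n}=\xi_{k,n}+\ell_{k,n}\one_{E_{\sigma(k,n)}},\qquad
u_{k,n}=h_{k,n}+w_{k,n}.
\]
Our system consists of the functions $\one_{E_{2k}}$, $u_{k,n}$ and $w_{k,n}$. We
arrange them in one sequence so that $w_{k,n}$ comes immediately after
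$u_{k,n}$, and so that for each $k$ these pairs occur in increasing order of $n$.

In a series in this system, denote the coefficients of $\one_{E_{2k}}$,
$u_{k,n}$ and $w_{k,n}$ by $\gamma_{k}$, $a_{k,n}$ and $d_{k,n}-a_{k,n}$. A
complete pair then contributes
\begin{equation}
a_{k,n}h_{k,n}+d_{k,n}\xi_{k,n}+d_{k,n}\ell_{k,n}\one_{E_{\sigma(k,n)}}.
\label{Pair}
\end{equation}

\textit{Step 1. There is no null series.} Suppose that the series converges to
zero a.e. Its terms tend to zero a.e., and $u_{k,n}=\xi_{k,n}$ on $E_{2k}$. Hence
$a_{k,n}\xi_{k,n}\longrightarrow0$ a.e. as $n\longrightarrow\infty$, for every
$k$. Let $j=\sigma(k,n)$. Since $j$ is odd, all the functions $\xi$ vanish on
$E_{j}$. Taking the partial sums that do not split a pair, we see from
(\ref{Pair}) that
\[
d_{k,n}\ell_{k,n}+\sum_{m\geq1}a_{j,m}h_{j,m}=0\quad\text{a.e. on }E_{j}.
\]
By Lemma \ref{Test}(ii), $d_{k,n}=0$ and $a_{j,m}=0$ for all $m$. So all the
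$d_{k,n}$ vanish, and so do all the $a_{j,m}$ with $j$ odd. On $E_{2k}$ we are
left with $\gamma_{k}+\sum_{m}a_{2k,m}h_{2k,m}=0$ a.e. The same lemma shows that
the remaining coefficients vanish.

\textit{Step 2. Every $f\in\operatorname{span}K$ is represented.} Put
\[
d_{k,n}=\frac{1}{\ell_{k,n}|E_{\sigma(k,n)}|}\int_{E_{\sigma(k,n)}}f,\qquad
z=\sum_{k,n}d_{k,n}\xi_{k,n},\qquad g=f-z.
\]
By (\ref{Large}) the series for $z$ converges absolutely in $L_{\infty}$. As
$z=0$ on $E_{j}$ for odd $j$, the number $d_{k,n}\ell_{k,n}$ is the mean of $g$
over $E_{\sigma(k,n)}$. Let $\gamma_{k}$ be the mean of $g$ over $E_{2k}$, and let
$a_{k,n}$, $n\geq1$, be the Haar coefficients of $g$ on $E_{k}$. Haar expansions
of integrable functions converge a.e. So, by (\ref{Pair}), the partial sums that
do not split a pair converge to $g+z=f$ a.e. on each $E_{j}$.

Any other partial sum differs from one of these by a single term
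$a_{k,n}u_{k,n}$. On a fixed $E_{j}$, with at most one exception, such a term is
zero, or equals $a_{j,n}h_{j,n}$ (if $k=j$), or equals $a_{k,n}\xi_{k,n}$ (if
$2k=j$). The terms $a_{j,n}h_{j,n}$ tend to zero a.e. because they belong to a
convergent series. The terms $a_{k,n}\xi_{k,n}$ tend to zero a.e. by Lemma
\ref{Test}(i), since $g\in\operatorname{span}(K\cup L_{\infty})$. Thus the whole
series converges to $f$ a.e.
\end{proof}

We use rearrangement invariant spaces in the sense of \cite[Chapter 2]{BS}. Such
a space $X$ on $[0,1]$ satisfies $L_{\infty}\subset X\subset L_{1}$. If
$\varphi(t)=\Vert\one_{[0,t]}\Vert_{X}$, then $t/\varphi(t)$ is nondecreasing
and
\begin{equation}
\int_{A}|f|\leq\frac{|A|}{\varphi(|A|)}\Vert f\Vert_{X}\qquad(f\in X,\ |A|>0).
\label{RI}
\end{equation}

\begin{theorem}
\label{Main}A rearrangement invariant Banach function space $X$ on $[0,1]$ has a
uo-basis if and only if $X\neq L_{1}$ as sets. For $0<p\leq\infty$, the space
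$L_{p}[0,1]$ has a uo-basis if and only if $p>1$.
\end{theorem}

\begin{proof}
By Theorem \ref{Neg}, no order ideal of $L_{0}$ containing $L_{1}$ has a
uo-basis. This covers $L_{p}$ for $p\leq1$. Now let $X\neq L_{1}$. If we had
$\varphi(t)\leq Ct$ for all $t$, then for every $f\in L_{1}$ the series
$\sum_{k\in\mathbb{Z}}2^{k+1}\one_{\{2^{k}\leq|f|<2^{k+1}\}}$ would converge
absolutely in $X$ to a majorant of $|f|$, and $X$ would equal $L_{1}$. Hence
$t/\varphi(t)\longrightarrow0$ as $t\longrightarrow0$. By (\ref{RI}) the unit ball
of $X$ is uniformly integrable. Theorem \ref{Pos} gives a uo-basis, whose members
lie in $X$ because they are bounded.
\end{proof}

\subsection{Some applications}

Taking for $K$ the unit ball of $L\log L$ in Theorem \ref{Pos}, we see that one
system serves for all exponents.

\begin{corollary}
There is a sequence of bounded functions that is a uo-basis of $L\log L$ and of
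every $L_{p}[0,1]$, $1<p\leq\infty$.
\end{corollary}

For abstract lattices we use the representation theorem
\cite[Theorem 1.b.14]{LT}: an order continuous Banach lattice with a weak unit is
lattice isometric to a Banach function space $X$ over a probability measure
$\mu$, with $L_{\infty}(\mu)\subset X\subset L_{1}(\mu)$.

\begin{theorem}
\begin{enumerate}
\item[(i)] Every separable reflexive Banach lattice of infinite dimension has a
uo-basis.

\item[(ii)] An order continuous Banach lattice with a closed sublattice lattice
isomorphic to $L_{1}[0,1]$ has no uo-basis.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Such a lattice $X$ is order continuous and has a weak unit, so it can be
represented as above. It is dense in $L_{1}(\mu)$, which is therefore separable.
Its unit ball is weakly compact in $L_{1}(\mu)$, hence uniformly integrable. If
the nonatomic part of $\mu$ is nonzero, its normalized measure algebra is
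isomorphic to that of $[0,1]$. The induced isomorphism of the spaces $L_{0}$
preserves a.e. convergence, so Theorem \ref{Pos} gives a uo-basis of the
corresponding band of $X$. Interlacing it with the indicators of the atoms, we
obtain a uo-basis of $X$.

(ii) If $(f_{n})$ were a uo-basis, then $\sum2^{-n}|f_{n}|/\Vert f_{n}\Vert$ would
be a weak unit, because bands are closed under uo-limits. The lattice would then
be a Banach function space, contrary to Theorem \ref{Neg}.
\end{proof}

\begin{example}
\upshape For $1\leq p,q\leq\infty$, the mixed norm space $L_{p}(L_{q})$ on the
unit square has a uo-basis if and only if $p>1$ and $q>1$. In that case its unit
ball is bounded in $L_{\min(p,q)}$, hence uniformly integrable. Otherwise the
functions of one of the two variables form a sublattice isometric to
$L_{1}[0,1]$.
\end{example}

\subsection{Schauder bases}

In the reflexive range the expansions can be made to converge in norm too.

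\begin{theorem}
\label{Sch}For every $1<p<\infty$ the space $L_{p}[0,1]$ has a Schauder basis that
is also a uo-basis, with the same coefficient functionals.
\end{theorem}

\begin{proof}[Proof for $1<p<2$]
Let $K$ be the unit ball of $L_{p}$. We make two changes in the proof of Theorem
\ref{Pos}. First, multiply each $\xi_{k,n}$ by a positive constant, depending
only on $k$ and $p$, so that
\begin{equation}
\Big\Vert\sum_{k,n}d_{k,n}\xi_{k,n}\Big\Vert_{p}^{p}
\leq\sum_{k,n}\Vert d_{k,n}h_{k,n}\Vert_{p}^{p}\label{Up}
\end{equation}
for all finite families of scalars. This is possible by Lemma \ref{Test}(iii),
since the sets $E_{2k}$ are disjoint. Second, replace (\ref{Large}) by the
condition $\Vert\ell_{k,n}\one_{E_{\sigma(k,n)}}\Vert_{p}=\Vert h_{k,n}\Vert_{p}$.

Step 1 is unaffected. In Step 2, Jensen's inequality gives
$\sum\Vert d_{k,n}h_{k,n}\Vert_{p}^{p}\leq\Vert f\Vert_{p}^{p}$. So the series for
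$z$ converges a.e. and in $L_{p}$, and $\Vert z\Vert_{p}\leq\Vert f\Vert_{p}$. Thus
$g\in L_{p}$, the rest of Step 2 applies, and the system is a uo-basis.

The Haar partial sum operators on each $E_{k}$ are contractions of $L_{p}$. Hence
each of the three parts of (\ref{Pair}) gives a series that converges in
$L_{p}$, as does $\sum\gamma_{k}\one_{E_{2k}}$. By (\ref{Up}) we also have
$\Vert a_{k,n}u_{k,n}\Vert_{p}\leq3\Vert a_{k,n}h_{k,n}\Vert_{p}$, which tends to
zero along the enumeration. So the expansion of $f$ converges in norm. The
coefficients defined in Step 2 are continuous linear functionals of $f$, and by
Step 1 they are biorthogonal to the system. It is therefore a Schauder basis.
\end{proof}

For $p\geq2$ the estimate (\ref{Up}) is not available. We mix each function of a
given system with many Rademacher functions, an idea of Olevskii \cite{Ol} that
is also used in \cite{Kaz}. The mixing will be done by Babenko's conditional
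basis of Hilbert space. Fix $q>p\geq2$, and for finitely supported real sequences
$a$ define the Hilbertian norm
\[
\Vert a\Vert_{\ast}^{2}=\int_{-\pi}^{\pi}\Big|\sum_{j\geq1}a(j)e^{ij\theta}
\Big|^{2}|\theta|^{1-2/q}\,d\theta.
\]
From now on $C$ denotes constants depending only on $p$ and $q$. We need the
following facts.

\begin{enumerate}
\item[(a)] $\Vert P_{m}a\Vert_{\ast}\leq C\Vert a\Vert_{\ast}$ for all $m$
(Babenko \cite{Bab}).

\item[(b)] $\Vert a\Vert_{\ell_{q}}\leq C\Vert a\Vert_{\ast}$ (Pitt's inequality
\cite{Pitt}).

\item[(c)] $\Vert\one_{\{1,\dots,N\}}\Vert_{\ast}\leq CN^{1/q}$ and
$\sum_{j}|a(j)-a(j+1)|^{2}\leq C\Vert a\Vert_{\ast}^{2}$. The first follows from
$|\sum_{j\leq N}e^{ij\theta}|\leq\min(N,\pi/|\theta|)$, and the second from
Parseval's identity and $|1-e^{i\theta}|^{2}\leq C|\theta|^{1-2/q}$.

\item[(d)] There is $s\geq2$, depending only on $q$, such that
$\sum_{I}\Vert a\one_{I}\Vert_{\ast}^{s}\leq C\Vert a\Vert_{\ast}^{s}$ for every
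partition of $\mathbb{N}$ into intervals $I$. In view of (a), this is the theorem
of Gurarii--Gurarii and James on lower estimates for basic sequences
\cite{James}.
\end{enumerate}

We also use M\'{o}ricz's maximal inequality \cite[Theorem 1]{Mor}. Let $X_{j}$ be
random variables and let $\omega$ be a nonnegative superadditive function on the
subintervals of $\{1,\dots,N\}$. If
$\E|\sum_{j\in I}X_{j}|^{2s}\leq\omega(I)^{2}$ for all $I$, then
$\E\max_{m}|\sum_{j\leq m}X_{j}|^{2s}\leq C_{s}\,\omega(\{1,\dots,N\})^{2}$.

\medskip

\begin{proof}[Proof of Theorem \ref{Sch} for $p\geq2$]
\textit{Step 1. The system.} Let $(\psi_{n})$ list, in the Paley order, the Walsh
functions that are not Rademacher functions. Divide the Rademacher functions
into consecutive groups, the $n$-th having $N_{n}-1$ members; the $N_{n}$ are
chosen below. Let $G_{n}$ be the span of $\psi_{n}$ and the $n$-th group, and let
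$\Pi_{n}$ be the orthogonal projection onto $G_{n}$. By Khintchine's inequality,
for each $2\leq r<\infty$ the norms of $L_{r}$ and $L_{2}$ are equivalent on
$G_{n}$, uniformly in $n$. The Walsh series of $x\in L_{p}$ converges in $L_{p}$
(Paley \cite{Paley}) and a.e. (Billard \cite{Bil}), and so does its Rademacher
subseries. Hence $x=\sum\Pi_{n}x$ in $L_{p}$ and a.e.

For $a\in\mathbb{R}^{N_{n}}$ put $\phi_{n}(a)=N_{n}^{1/q-1}\sum_{j}a(j)$. By (b)
and (c), the norm of $\phi_{n}$ with respect to $\Vert\cdot\Vert_{\ast}$ lies
between $1/C$ and $C$. Let $R_{n}$ be the orthogonal projection of
$(\mathbb{R}^{N_{n}},\Vert\cdot\Vert_{\ast})$ onto $\ker\phi_{n}$, followed by an
isometry onto the span of the $n$-th group in $L_{2}$. Then
\[
J_{n}a=\phi_{n}(a)\psi_{n}+R_{n}a
\]
defines an isomorphism onto $G_{n}$ with
$C^{-1}\Vert a\Vert_{\ast}\leq\Vert J_{n}a\Vert_{2}\leq C\Vert a\Vert_{\ast}$.

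Choose recursively random variables $\varepsilon_{n},\kappa_{n},\Lambda_{n}$ on
$[0,1]$. Here $\varepsilon_{n}$ is a symmetric sign, $\kappa_{n}$ is uniform on
$\{1,\dots,N_{n}\}$, and $\Lambda_{n}$ equals $2^{l}$ with probability $4^{-l}$
for $1\leq l\leq n$ and is zero otherwise. These three variables and the finite
algebra $\mathcal{F}_{n}$, generated by $G_{1},\dots,G_{n}$ and the variables of
smaller index, are taken to be independent. For $w\geq0$ and $t>0$,
\begin{equation}
\PP(\Lambda_{n}w>t)\leq2w^{2}/t^{2},\qquad
\PP(\Lambda_{n}w>1)\geq\tfrac{1}{4}\min(1,w^{2})-4^{-n}.\label{Tail}
\end{equation}
The first bound is a geometric sum. For the second, with $w>0$, note that the
least $l\geq1$ with $2^{l}w>1$ satisfies $4^{-l}\geq\frac{1}{4}\min(1,w^{2})$.
With the convention $a(N_{n}+1)=0$, set
\[
B_{n}a=\varepsilon_{n}\Lambda_{n}N_{n}^{1/q}\left(  a(\kappa_{n})-a(\kappa_{n}+1)\right).
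\]
By (c), $\Vert B_{n}a\Vert_{p}\leq C2^{n}N_{n}^{1/q-1/p}\Vert a\Vert_{\ast}$. Since
$q>p$, the $N_{n}$ can be fixed in advance so that
$\Vert B_{n}a\Vert_{p}\leq2^{-n-1}\Vert J_{n}a\Vert_{2}$. Then
$B=\sum B_{n}J_{n}^{-1}\Pi_{n}$ maps $L_{2}$ to $L_{p}$ with norm at most $1/2$,
and $I+B$ is an automorphism of both spaces. Let $e_{j}$ denote the unit vectors.
By (a), the functions $J_{n}e_{j}$ in lexicographic order form a Schauder basis of
$L_{p}$. Hence so do the functions
\[
f_{n,j}=(I+B)J_{n}e_{j}=J_{n}e_{j}+B_{n}e_{j},\qquad1\leq j\leq N_{n}.
\]

\textit{Step 2. Estimates within a block.} For $a\in\mathbb{R}^{N_{n}}$ put
\[
M_{n}a=\max_{m}\Big|\sum_{j\leq m}a(j)f_{n,j}\Big|,\qquad
H=N_{n}^{1/q}a(\kappa_{n}),\qquad H^{\prime}=N_{n}^{1/q}a(\kappa_{n}+1).
\]
We have $M_{n}a\leq\max_{m}|J_{n}P_{m}a|+\Lambda_{n}(|H|+|H^{\prime}|)$. By (b),
the $L_{2}$ norms of $H$ and $H^{\prime}$ are at most
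$\Vert a\Vert_{\ell_{q}}\leq C\Vert a\Vert_{\ast}$. Let $\omega(I)$ be the maximum
of $\sum\Vert a\one_{I^{\prime}}\Vert_{\ast}^{s}$ over all partitions of $I$ into
intervals $I^{\prime}$. This function is superadditive, and
$\E|J_{n}(a\one_{I})|^{2s}\leq C\omega(I)^{2}$. By M\'{o}ricz's inequality and (d),
$\Vert\max_{m}|J_{n}P_{m}a|\Vert_{2}\leq C\Vert a\Vert_{\ast}$. Together with
(\ref{Tail}) this gives
\begin{equation}
\PP(M_{n}a>t)\leq C\Vert a\Vert_{\ast}^{2}/t^{2}.\label{Weak}
\end{equation}
In the other direction, the partial sum with index $m=\kappa_{n}$ equals
$J_{n}P_{\kappa_{n}}a+\varepsilon_{n}\Lambda_{n}H$. For at least one of the two
values of $\varepsilon_{n}$ its modulus is at least $\Lambda_{n}|H|$. Also
$\E H=\phi_{n}(a)$ and $|H|\leq\min(1,|H|)(1+|H|)$, so that
$\phi_{n}(a)^{2}\leq(1+\Vert H\Vert_{2})^{2}\,\E\min(1,H^{2})$. By (\ref{Tail}),
\begin{equation}
\PP(M_{n}a>1\mid\mathcal{F}_{n})\geq\tfrac{1}{2}\PP(\Lambda_{n}|H|>1)
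\geq\frac{\phi_{n}(a)^{2}}{8(1+C\Vert a\Vert_{\ast})^{2}}-4^{-n}.\label{Low}
\end{equation}

\textit{Step 3. Expansions converge a.e.} Let $f\in L_{p}$, $x=(I+B)^{-1}f$ and
$a_{n}=J_{n}^{-1}\Pi_{n}x$. Then $\sum\Vert a_{n}\Vert_{\ast}^{2}<\infty$. The
series of complete blocks $\sum(\Pi_{n}x+B_{n}a_{n})$ converges to $f$ a.e., since
$\sum\Vert B_{n}a_{n}\Vert_{p}<\infty$. By (\ref{Weak}) and the Borel--Cantelli
lemma, $M_{n}a_{n}\longrightarrow0$ a.e. So the Schauder expansion of $f$
converges to $f$ a.e.

\textit{Step 4. There is no null series.} Suppose that
$\sum_{n,j}a_{n}(j)f_{n,j}=0$ a.e., and put $x_{n}=J_{n}a_{n}$. Then
$M_{n}a_{n}\longrightarrow0$ a.e., and in particular
$x_{n}+Bx_{n}\longrightarrow0$ a.e. By the Paley--Zygmund inequality,
$\PP(|x_{n}|\geq\Vert x_{n}\Vert_{2}/2)\geq1/C$, whereas
$\Vert Bx_{n}\Vert_{2}\leq2^{-n-1}\Vert x_{n}\Vert_{2}$. It follows that
$\Vert x_{n}\Vert_{2}\longrightarrow0$, and so $\sum Bx_{n}$ converges in $L_{2}$.

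The event $\{M_{n}a_{n}>1\}$ belongs to $\mathcal{F}_{n+1}$, and almost surely
only finitely many of these events occur. By L\'{e}vy's conditional
Borel--Cantelli lemma, $\sum\PP(M_{n}a_{n}>1\mid\mathcal{F}_{n})<\infty$ a.e. Now
(\ref{Low}) gives $\sum\phi_{n}(a_{n})^{2}<\infty$, so
$\sum\phi_{n}(a_{n})\psi_{n}$ converges in $L_{2}$. The remaining series
$\sum R_{n}a_{n}$ must then converge in measure. On the span of the Rademacher
functions the topologies of $L_{0}$ and $L_{2}$ agree, so it converges in $L_{2}$.
Thus $x=\sum x_{n}$ exists in $L_{2}$ and $(I+B)x=0$. Hence $x=0$, and all $a_{n}$
vanish.
\end{proof}

Our systems are not orthogonal. By Theorem \ref{Neg}, no orthonormal system can
be a uo-basis of $L_{1}$, but the methods above leave the following question
open.

\begin{problem}
Let $1<p<2$. Is there a complete orthonormal system on $[0,1]$ that is a uo-basis
of $L_{p}$?
\end{problem}

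\end{document}
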